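\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\zh}{\hat{0}}
\newcommand{\oh}{\hat{1}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{EL-labelings of ordered set partition posets}
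\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be an infinite arithmetic progression of positive integers. The ordered set partitions of $\{1,\ldots,n\}$ with block sizes in $S$, with a minimum and if necessary a maximum adjoined, form a poset $\Om_n^S$. Sagan and Sundaram proved that it is CL-shellable when $S$ is the set of multiples of an integer. We prove that it is EL-shellable for every $S$ and $n$, whether or not it is graded, and we determine its M\"obius function and its homology representations in all degrees. This answers three of their questions. The Boolean algebra underlying $\Om_n^S$ may be replaced by any graded CL-shellable poset. We also prove a conjecture of Rossi on EL-labelings of the face lattice of the permutohedron. Finally, we show that the dual face lattice of a shellable complex need not be EL-shellable, even in dimension two.
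\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. All our posets are finite. We fix positive integers $r$ and $d$ and put
$$
S=\{r,\ r+d,\ r+2d,\ \ldots\}.
$$
A positive integer is \emph{admissible} if it is a sum of one or more elements of $S$.

An \emph{ordered set partition} of $[n]$ is a list $\om=(B_1,\ldots,B_k)$ of disjoint nonempty sets, its \emph{blocks}, with union $[n]$. One moves up in the refinement order by merging adjacent blocks. For admissible $n$, let $\Om_n^S$ consist of the ordered set partitions whose block sizes all lie in $S$, together with the maximum $\oh=([n])$ and a new minimum $\zh$. The case $r=d=1$ is the face lattice $\Om_n$ of the permutohedron. In the notation of Sagan and Sundaram~\cite{SS}, the case $r=d$ is the $d$-divisible lattice $\Om_n^{(d)}$, and the case $r=1$, $n\in S$ is $\breve\Om_n^{(d)}$. In general $\Om_n^S$ is neither a lattice nor graded.

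The unordered versions of these posets are well understood. Calderbank, Hanlon and Robinson~\cite{CHR} found the homology representations for block sizes congruent to $0$ or $1$ modulo $d$. Wachs gave an EL-labeling of the $d$-divisible partition lattice~\cite{W96}, and later treated all residues by means of nonpure shellability~\cite{W99}.

Less is known in the ordered case. When $d$ divides $r$ the allowed partitions form a filter of $\Om_n$, and the homology of such filters was studied by Ehrenborg and Jung~\cite{EJ} and by Ehrenborg and Hedmark~\cite{EH}. Sagan and Sundaram gave a recursive atom ordering, hence a CL-shelling, of $\Om_n^{(d)}$ \cite[Theorem 2.7]{SS}, and computed the M\"obius function of $\breve\Om_n^{(d)}$. They asked whether $\Om_n^{(d)}$ has an EL-labeling and whether $\breve\Om_n^{(d)}$ is shellable. For the other residues they asked about shellability, the M\"obius function and the homology representations \cite[Questions 2.8, 6.6 and 6.7]{SS}. Recently Rossi~\cite{Ros} found EL-labelings of $\Om_n$ for $n\le5$ by computer, and conjectured that labelings of a particular form exist for all $n$. We know of no earlier EL-labeling for general $n$, even when $r=d=1$.

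Our main result covers the whole family.

\begin{thm}\label{main}
For all $r,d\ge1$ and every admissible $n$, the poset $\Om_n^S$ is EL-shellable.
\end{thm}

We will work more generally with a poset $\Om^S(P)$ of chains in a graded poset $P$. It is defined in Section~\ref{comb}, and equals $\Om_n^S$ when $P$ is the Boolean algebra $\cB_n$. Section~\ref{el} contains the labelings.
\begin{itemize}
\item Theorem~\ref{ELP} gives an explicit EL-labeling of $\Om^S(P)$ whenever $P$ is CL-shellable. It includes Theorem~\ref{main}.
\item Theorem~\ref{perm} proves Rossi's conjecture.
\end{itemize}
Section~\ref{hom} deals with group actions on homology.
\begin{itemize}
\item Theorem~\ref{homP} determines every homology module of $\Om^S(P)$. For $\Om_n^S$, Corollary~\ref{gf} gives generating functions for these modules and for the M\"obius function.
\item For $n\in S$, Theorem~\ref{pos} gives a formula without signs in terms of noncrossing partitions, and the exact range of degrees in which $\Om_n^S$ has homology.
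\end{itemize}
The CL-shellability of $\Om_n^{(d)}$ is an instance of a theorem about all shellable complexes. In Section~\ref{cex} we ask whether the same is true of its EL-shellability.
\begin{itemize}
\item Theorem~\ref{noEL} shows that it is not: there is a shellable $2$-dimensional complex whose dual face lattice has no EL-labeling.
\end{itemize}

\section{The structure of $\Om^S(P)$}\label{comb}

For undefined poset terminology see \cite[Chapter 3]{EC1}. We start with some arithmetic. Set
$$
q=\frac{d}{\gcd(r,d)},\qquad S_0=\{s\in S\mid s<(q+1)r\},\qquad e(s)=\left\lfloor\frac{s-r}{qr}\right\rfloor\quad(s\in S).
$$
Note that $qr$ is the least common multiple of $r$ and $d$.

\begin{lem}\label{arith}
The progression $S$ has the following properties.
\begin{enumerate}
\item[(a)] A sum of $k\ge1$ elements of $S$ lies in $S$ if and only if $k\equiv1\pmod q$. In particular, no element of $S_0$ is a sum of two or more elements of $S$.
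\item[(b)] Each admissible $s$ has exactly one composition of the form $(s_0,r,\ldots,r)$ with $s_0\in S_0$. No composition of $s$ with parts in $S$ is longer. If $s\in S$, it has $qe(s)+1$ parts.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The sum is at least $kr$ and is congruent to $kr$ modulo $d$. Also $d$ divides $(k-1)r$ exactly when $q$ divides $k-1$.

(b) If $s$ is a sum of $k$ elements of $S$, then $s'=s-(k-1)r$ is in $S$ and $s_0=s'-qr\,e(s')$ is in $S_0$. This gives a composition of the required form with $k+qe(s')\ge k$ parts. For uniqueness, the congruences $s_0\equiv s\pmod r$ and $s_0\equiv r\pmod d$ determine $s_0$ modulo $qr$, and $r\le s_0<r+qr$.
\end{proof}

We call the composition in (b) the \emph{standard composition} of $s$.

Let $P$ be a graded poset of admissible rank $n$, with minimum $0_P$, maximum $1_P$ and rank function $\rk$. Consider a chain
$$
\om=(0_P=x_0<x_1<\cdots<x_k=1_P).
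$$
Its \emph{blocks} are the intervals $[x_{i-1},x_i]$, and the \emph{size} of such a block is $\rk x_i-\rk x_{i-1}$. The list of sizes is the \emph{type} of $\om$. The elements $x_1,\ldots,x_{k-1}$, read from left to right, are the \emph{commas} of $\om$. Define $\Om^S(P)$ to consist of the chains with all block sizes in $S$ and the chain $\oh=(0_P<1_P)$, ordered by reverse inclusion, with a minimum $\zh$ adjoined. The substitution $B_i=x_i\setminus x_{i-1}$ identifies $\Om^S(\cB_n)$ with $\Om_n^S$. The letters $\om$ and $\tau$ always denote elements other than $\zh$.

Suppose $\om$ has $N\ge1$ commas. A \emph{window} of $\om$ is a set of $\min(q,N)$ consecutive commas of $\om$. When an interval $[\om,\tau]$ is under discussion, a comma of $\om$ is \emph{free} if it is not a comma of $\tau$, and a window is \emph{free} if all its commas are.

\begin{lem}\label{struct}
The following hold in $\Om^S(P)$.
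\begin{enumerate}
\item[(a)] If $\om<\tau$, every free comma lies in a free window. The elements covering $\om$ in $[\om,\tau]$ are the chains $\om\setminus W$, where $W$ is a free window.
\item[(b)] If $\om$ has $N$ commas, every maximal chain of $[\om,\oh]$ has length $\crk\om:=\lceil N/q\rceil$.
\item[(c)] The atoms are the chains with all block sizes in $S_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\tau=\oh$, all commas are free. Otherwise Lemma~\ref{arith} (a) shows that each maximal string of consecutive free commas has length divisible by $q$. This proves the first assertion. For each window $W$ the chain $\om\setminus W$ belongs to $\Om^S(P)$, either by Lemma~\ref{arith} (a) or because it is $\oh$. These chains all have the same number of commas, and every element above $\om$ lies weakly above one of them. So they are the covers of $\om$.

(b) This follows from (a).

(c) A block whose size is not in $S_0$ can be split according to its standard composition. A block whose size is in $S_0$ cannot be split, by Lemma~\ref{arith} (a).
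\end{proof}

\section{EL-labelings}\label{el}

An \emph{EL-labeling} \cite{Bj,BW96} of a bounded poset labels its cover relations by elements of an ordered set, so that each interval has exactly one maximal chain with increasing labels, and the label sequence of this chain lexicographically precedes those of the other maximal chains of the interval. A poset with such a labeling is \emph{EL-shellable}. Some authors take ``increasing'' to mean weakly increasing and others strictly increasing. We call these the \emph{weak} and \emph{strict conventions}, and prove all our results for both.

It is convenient to restate the definition in greedy form. For a labeling $\la$ with values in a totally ordered set and for $u<w$, put
$$
\lmin(u,w)=\min\{\la(u,v)\mid u\lessdot v\le w\}.
$$

\begin{lem}\label{crit}
Suppose that the following hold for all $u<w$.
\begin{enumerate}
\item[(E1)] The minimum $\lmin(u,w)$ is attained by only one cover $v_0$.
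\item[(E2)] If $v_0<w$, the pair $(\la(u,v_0),\lmin(v_0,w))$ is increasing.
\item[(E3)] If $v\ne v_0$ covers $u$ in $[u,w]$, the pair $(\la(u,v),\lmin(v,w))$ is not increasing.
\end{enumerate}
Then $\la$ is an EL-labeling.
\end{lem}
\begin{proof}
Call a maximal chain of $[u,w]$ greedy if it always takes the smallest available label. By (E1) this chain is unique and lexicographically first, and by (E2) it is increasing. Now let $u\lessdot v\lessdot\cdots\lessdot w$ be any increasing chain with $v<w$. By induction on the size of the interval, its part in $[v,w]$ is greedy, so its second label is $\lmin(v,w)$. Then (E3) forces $v=v_0$.
\end{proof}

We next recall CL-labelings~\cite{BW83}. Such a labeling assigns a sequence of $n$ labels to each maximal chain of $P$, where the $i$th label depends only on the elements of rank at most $i$. Given $x<y$ and a saturated chain from $0_P$ to $x$, exactly one saturated continuation to $y$ must have increasing labels between $x$ and $y$, and it must lexicographically precede the other continuations. A \emph{descent} of a maximal chain is an index $i$ such that its $i$th and $(i+1)$st labels do not form an increasing pair.

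From now on assume that $P$ has a CL-labeling, and fix a linear order of its maximal chains which extends the lexicographic order. Given $\om$, fill in its blocks from left to right, each with the increasing continuation. Call the resulting maximal chain $f(\om)$. The definition of a CL-labeling gives two facts.
\begin{enumerate}
\item[(F1)] Among the maximal chains containing $\om$, the chain $f(\om)$ is the first, and it is the only one whose descents are all ranks of commas of $\om$.
\item[(F2)] If $z$ is a comma, the descents of $f(\om)$ smaller than $\rk z$ depend only on the part of $\om$ from $0_P$ to $z$.
\end{enumerate}
For $P=\cB_n$ we label a cover by the element it adds. Then $f(\om)$ is the permutation obtained by writing each block of $\om$ in increasing order.

Call a comma $x$ of $\om$ \emph{bad} if the block to its right has size greater than $r$, or if $\rk x$ is a descent of $f(\om)$. Otherwise call it \emph{good}. The first clause lets us control exactly what happens to the left of a deleted window.

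\begin{lem}\label{delete}
Let $W$ be a window of $\om$, and let $z$ be the comma immediately to its left, if there is one. On passing from $\om$ to $\om\setminus W$, the following hold.
\begin{enumerate}
\item[(a)] The comma $z$ is bad in $\om\setminus W$, and every comma to the left of $z$ keeps its status.
\item[(b)] If all commas of $W$ are good, then $f(\om\setminus W)=f(\om)$ and every comma to the right of $W$ keeps its status. In particular, all bad commas stay bad.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The merged block has size greater than $r$. For the commas to the left of $z$, use (F2).

(b) No descent of $f(\om)$ is the rank of a comma in $W$, so $f(\om\setminus W)=f(\om)$ by (F1). A comma to the right of $W$ is followed by the same block as before.
\end{proof}

The \emph{anchor} of the comma $x_i$ is
$$
\anc x_i=\rk x_j,\quad\text{where $j\in[i]$ is least such that $x_j,\ldots,x_{i-1}$ are all good.}
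$$
Thus $\anc x\le\rk x$, and $\anc x>\rk y$ for every bad comma $y$ to the left of $x$.

Our labels lie in $\mathbb{Z}^3$, ordered lexicographically. Let $W$ be a window of $\om$ whose first comma has rank $p$. If $W$ contains a bad comma, let $x$ be the leftmost one. Define
\begin{equation}\label{label}
\la(\om,\om\setminus W)=
\begin{cases}
(0,\anc x,-p)&\text{if $x$ is the last comma of $W$,}\\
(0,\anc x,p)&\text{if $x$ is any other comma of $W$,}\\
(2,p,0)&\text{if $W$ has no bad comma.}
\end{cases}
\end{equation}
Order the atoms $a$ by the maximal chain $f(a)$, breaking ties by the lexicographic order of their types read from right to left. This is a linear order, since $f(a)$ and the type determine $a$. If $a$ is the $i$th atom, put
\begin{equation}\label{atomlabel}
\la(\zh,a)=(1,i,0).
\end{equation}
The device of placing the atom labels between two classes of merges goes back to Wachs's labeling of the $d$-divisible partition lattice~\cite{W96}.

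To illustrate, take $r=1$, $d=2$ and $\om=(2,1,3,5,4)$, whose first and last commas are bad. The three maximal chains of $[\om,\oh]$ are labeled as follows, and only the first is increasing.
$$
\begin{array}{c|c|c}
\text{middle element}&\text{first label}&\text{second label}\\ \hline
(123,5,4)&(0,1,1)&(0,3,-3)\\
(2,1,345)&(0,2,-3)&(0,1,1)\\
(2,135,4)&(2,2,0)&(0,1,1)
\end{array}
$$

\begin{thm}\label{ELP}
Let $P$ be a graded CL-shellable poset of admissible rank. Then \eqref{label} and \eqref{atomlabel} define an EL-labeling of $\Om^S(P)$.
\end{thm}
\begin{proof}
We check the conditions of Lemma~\ref{crit}. All inequalities will be strict, so the proof serves for both conventions. The first two cases concern an interval $[\om,\tau]$, and there we write $\la(W)$ for $\la(\om,\om\setminus W)$.

\medskip
\emph{Case 1: some free comma is bad.} Let $x$ be the leftmost bad free comma and put $A=\anc x$. Let $W_0$ be the leftmost free window containing $x$, and let $p_0$ be the rank of its first comma. We will use the following observation twice.
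\begin{enumerate}
\item[($*$)] Suppose that $W$ is a free window containing $x$, and that the comma $z$ immediately to its left exists and is free. Then $z$ is the leftmost bad free comma of $\om\setminus W$, and its anchor there is $A$.
\end{enumerate}
Indeed, the commas from $z$ up to but not including $x$ are free, hence good in $\om$. So $\anc z=A$ in $\om$, and ($*$) follows from Lemma~\ref{delete} (a).

To prove (E1) and (E3), let $W\ne W_0$ be a free window, let $p$ be the rank of its first comma, and put $\om'=\om\setminus W$. We show that $\la(W_0)$ and $\lmin(\om',\tau)$ are both smaller than $\la(W)$. There are three possibilities.
\begin{enumerate}
\item[(i)] $W$ has no bad comma. Then $\la(W)$ begins with $2$, while $\la(W_0)$ begins with $0$. By Lemma~\ref{delete} (b), $x$ is still bad in $\om'$, so $\lmin(\om',\tau)$ also begins with $0$.
\item[(ii)] $W$ has a bad comma but does not contain $x$. Then $W$ lies to the right of $x$, so the second entry of $\la(W)$ exceeds $\rk x\ge A$. By Lemma~\ref{delete} (a), $x$ is still the leftmost bad free comma of $\om'$ and still has anchor $A$. Hence $W_0$, and any free window of $\om'$ containing $x$, have labels beginning with $(0,A)$.
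\item[(iii)] $W$ contains $x$. Since $W$ is further right than $W_0$, the comma $x$ is not last in $W$. So $\la(W)=(0,A,p)$, whereas $\la(W_0)=(0,A,\pm p_0)$ with $0<p_0<p$. The comma $z$ immediately to the left of $W$ belongs to $W_0$ and so is free. By ($*$), a free window of $\om'$ containing $z$ has label $(0,A,\pm p')$ with $0<p'\le\rk z<p$.
\end{enumerate}

To prove (E2), put $\om'=\om\setminus W_0$ and suppose $\om'<\tau$. Let $z$ be the comma immediately to the left of $W_0$, if there is one.

Suppose first that $z$ exists and is free. Then $x$ is the last comma of $W_0$, since otherwise $W_0$ could be shifted to the left. So $\la(W_0)=(0,A,-p_0)$. By ($*$), and by the proof of (E1) applied to $[\om',\tau]$, we have $\lmin(\om',\tau)=(0,A,\pm p')$ with $0<p'<p_0$. This is larger than $\la(W_0)$.

Suppose instead that $z$ does not exist or is not free. By Lemma~\ref{delete} (a), any bad free comma $y$ of $\om'$ lies to the right of the merged block. That block is either the first block of $\om'$ or is preceded by a bad comma. So $\anc y$ is at least the rank of its right endpoint, which exceeds $\rk x\ge A$. Hence every free window of $\om'$ has a label larger than $\la(W_0)$.

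\medskip
\emph{Case 2: all free commas are good.} Let $y$ be the leftmost free comma and $W_0$ the free window beginning with $y$. All free windows have labels of the form $(2,p,0)$, so (E1) holds with the minimum at $W_0$. The comma immediately to the left of $W_0$, if any, is not free. By Lemma~\ref{delete} (b), the free commas of $\om\setminus W_0$ are therefore still good. They lie to the right of $y$, which gives (E2). If we delete another free window $W$, then $y$ still begins a free window. The label of that window either starts with $0$ or equals $(2,\rk y,0)$. In both cases it is smaller than $\la(W)$, which gives (E3).

\medskip
\emph{Case 3: the interval is $[\zh,\tau]$.} By (F1) and Lemma~\ref{struct} (c), an atom $a\le\tau$ has no bad free comma exactly when $f(a)=f(\tau)$ and $a$ splits each block of $\tau$ according to its standard composition. There is exactly one such atom, namely the subchain $a_\tau$ of $f(\tau)$ of that type. If $a_\tau<\tau$ then $\lmin(a_\tau,\tau)$ begins with $2$. For every other atom $a\le\tau$, the label $\lmin(a,\tau)$ begins with $0$. So all three conditions follow once we know that $a_\tau$ precedes each such $a$.

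If $f(a)\ne f(\tau)$ this follows from (F1). Otherwise the two types differ. Reading from the right, consider the first place where they do. The two blocks in question end at the same rank and lie in the same block $B$ of $\tau$. The block of $a_\tau$ cannot be its first block inside $B$, because its size would then be an element of $S_0$ which $a$ writes as a sum of at least two elements of $S$. So it has size $r$, and the block of $a$ is larger. Thus $a_\tau$ precedes $a$.
\end{proof}

Taking $P=\cB_n$ proves Theorem~\ref{main}. One may equally take for $P$ the lattice of subspaces of a finite vector space, or the face lattice of a polytope \cite[Theorem 4.5]{BW83}.

\begin{cor}\label{shell}
For $P$ as in Theorem~\ref{ELP}, the order complex of every open interval of $\Om^S(P)$ is shellable, and so is homotopy equivalent to a wedge of spheres. If $r$ divides $d$, then $\Om^S(P)$ is graded and Cohen--Macaulay.
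\end{cor}
\begin{proof}
The first statement follows from \cite[Theorems 4.1 and 5.8]{BW96}. If $r$ divides $d$ then $S_0=\{r\}$, so all atoms have the same corank.
\end{proof}

\begin{rem}
Ordering the atoms by their labels in an EL-labeling gives a recursive atom ordering \cite[Section 3]{BW83}. So the lexicographic order on permutations is a recursive atom ordering of $\breve\Om_n^{(d)}$. The example preceding \cite[Question 6.6]{SS} shows only that one cannot use lexicographic order again on the covers of an atom.
\end{rem}

\subsection{The permutohedron}

Rossi's conjecture \cite[Conjecture 8.7]{Ros} asks for more than an EL-labeling of $\Om_n$, since it restricts the set of labels and prescribes those of the atoms. A variant of our construction meets both requirements. Let $\inv a$ be the number of inversions of a permutation $a$.

\begin{thm}\label{perm}
Let $n\ge2$. Under either convention, $\Om_n$ has an EL-labeling with labels in $\{0,1,\ldots,\binom n2\}$ such that $\la(\zh,a)=\inv a$ for every atom $a$.
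\end{thm}
\begin{proof}
Here $r=q=1$, so a window is a single comma. Let $\om=(B_1,\ldots,B_k)$, with the comma $x_i$ between $B_i$ and $B_{i+1}$. Put $\wt B_1=|B_1|-1$, and for $i\ge1$ put
$$
\wt B_{i+1}=\begin{cases}
0&\text{if $x_i$ is good,}\\
1&\text{if $x_i$ is bad and the convention is weak,}\\
|B_{i+1}|&\text{if $x_i$ is bad and the convention is strict.}
\end{cases}
$$
Label the deletion of $x_i$ by
$$
\begin{cases}
\wt B_1+\cdots+\wt B_{i+1}-1&\text{if $x_i$ is bad,}\\
\binom n2-\#\{\text{ascents of $f(\om)$ at positions greater than $\rk x_i$}\}&\text{if $x_i$ is good.}
\end{cases}
$$
Bad commas receive labels between $0$ and $n-2$. Good commas receive labels between $\binom n2-(n-2)\ge n-1$ and $\binom n2$. Within each class the labels strictly increase from left to right, so (E1) holds in every interval $[\om,\tau]$. We follow the three cases of the previous proof.

In Case 1, let $x_i$ be the leftmost bad free comma and $L$ its label. Delete $x_i$, creating the block $B=B_i\cup B_{i+1}$. The weights of the earlier blocks do not change. If $x_{i-1}$ exists and is free, then it was good, so $B_i$ was a singleton of weight $0$. Now $x_{i-1}$ is the leftmost bad free comma, with label $L$ in the weak convention and $L+1$ in the strict one. Otherwise, every remaining bad free comma is to the right of $B$ and has label at least
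$$
L+1+\wt B-\wt B_i-\wt B_{i+1}.
$$
This is at least $L$ in the weak convention and at least $L+1$ in the strict one. So (E2) holds.

For (E3), delete a free comma $x_j\ne x_i$. By Lemma~\ref{delete}, $x_i$ stays bad, which suffices if $x_j$ was good. If $x_j$ was bad then $j>i$, and the label of $x_j$ was larger than $L$. The label of $x_i$ remains $L$, except when $j=i+1$ and the convention is strict. In that case it becomes equal to the old label of $x_j$, and the pair is again not increasing.

Case 2 is unchanged, because deleting a good comma does not alter $f(\om)$.

In Case 3, $a_\tau=f(\tau)$ has fewer inversions than any other atom below $\tau$. If $a_\tau$ has $k$ ascents, its good commas have labels at least $\binom n2-k+1>\inv a_\tau$. Any other atom $a\le\tau$ has a bad free comma. The label of that comma is less than the number of descents of $a$, and so less than $\inv a$.
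\end{proof}

\section{Group actions on homology}\label{hom}

In this section $P$ is as in Theorem~\ref{ELP} and $G$ is a group of automorphisms of $P$. For a bounded poset $Q$, write $\Ht_i(Q)$ for the reduced rational homology of the order complex of $Q\setminus\{\zh,\oh\}$. By Corollary~\ref{shell}, the dimensions of these spaces determine the homotopy type of $\Om^S(P)$.

We first need the M\"obius function of the upper intervals. Let $C_q(x)=\sum_{k\ge0}C_{k,q}x^k$ be the power series satisfying $C_q(x)=1+xC_q(x)^q$. Splitting along the block containing $1$ shows that $C_{k,q}$ counts the noncrossing partitions of $[qk]$ into blocks of size $q$. Put $c_0=1$, and for $N=qk+j$ with $1\le j\le q$ put
$$
c_N=[x^k]\,C_q(x)^j=\frac jN\binom Nk,
$$
the last equality being Lagrange inversion. Note that $c_{qk}=C_{k,q}$. When $q$ divides $N$, the next lemma is \cite[Theorem 6.4]{SS}.

\begin{lem}\label{upper}
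If $\om$ has $N$ commas, then $\mu(\om,\oh)=(-1)^{\crk\om}c_N$.
\end{lem}
\begin{proof}
Assume $N=qk+j$ with $1\le j\le q$, and number the commas $1,\ldots,N$. Label each cover in $[\om,\oh]$ by the smallest comma deleted. The conditions of Lemma~\ref{crit} hold, the minimum being attained at the leftmost free window. So by \cite[Theorem 3.14.2]{EC1}, $(-1)^{\crk\om}\mu(\om,\oh)$ counts the maximal chains with decreasing labels.

The windows deleted along such a chain form a partition of $[N]$. It is noncrossing, because no element of a later window lies between two elements of an earlier one. The last window contains $1$ and has size $j$, and the others have size $q$. Conversely, the blocks of any such noncrossing partition can be deleted in decreasing order of their minima. These partitions are obtained by placing a noncrossing partition with blocks of size $q$ after each of the $j$ elements of the block containing $1$. So there are $[x^k]\,C_q(x)^j$ of them.
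\end{proof}

Define the \emph{depth} $\dep\om$ to be the largest corank of an atom $a\le\om$. By Lemma~\ref{arith} (b), it is attained by splitting every block according to its standard composition. Corank and depth thus depend only on the type $\al$, and we also write $\crk\al$ and $\dep\al$. If all parts of $\al$ lie in $S$ then
\begin{equation}\label{depth}
\dep\al=\crk\al+\sum_i e(\al_i).
\end{equation}
Let $\ell(\al)$ be the number of parts of $\al$, and let $M(\al)$ be the permutation module of $G$ on the chains of type $\al$. The proof below follows Wachs's method for semipure shellable posets~\cite{W99}, which extends a technique of Sundaram~\cite{Su}.

\begin{thm}\label{homP}
For every $m\ge0$ there is an equality of virtual $G$-modules
$$
\Ht_{m-1}(\Om^S(P))=\sum_{\al}(-1)^{m-\crk\al}\,c_{\ell(\al)-1}\,M(\al),
$$
where $\al$ runs over the types of elements of $\Om^S(P)$ of depth $m$.
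\end{thm}
\begin{proof}
Let $\Delta$ be the order complex of $\Om^S(P)\setminus\{\zh,\oh\}$. For $0\le m\le\dep\oh$, let $Q_m$ consist of $\zh$ and the elements of depth at least $m$. The latter elements form a filter. A facet of $\Delta$ beginning at the atom $a$ has dimension $\crk a-1$. So the order complex $\Delta_m$ of $Q_m\setminus\{\zh,\oh\}$ is generated by the facets of $\Delta$ of dimension at least $m-1$.

The complexes $\Delta_m$ and $\Delta$ have the same faces in dimensions at least $m-1$, and hence the same homology modules in those degrees. Since $\Delta$ is shellable, it has a shelling in which the dimensions of the facets weakly decrease \cite[Lemma 2.6]{BW96}. An initial segment of it shells $\Delta_m$. Therefore $\Delta_m$ has no homology in degrees below $m-1$ \cite[Theorem 4.1]{BW96}.

Let $g\in G$. By the Hopf trace formula, the alternating sum of the traces of $g$ on the homology of $\Delta_m$ is the M\"obius number of the subposet of $Q_m$ fixed by $g$; see \cite[Section 1]{St82}. If $g$ fixes a chain $\om$, then it fixes each comma of $\om$ and so fixes all of $[\om,\oh]$. Consequently
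$$
\sum_{i\ge m}(-1)^{i-1}\tr\big(g,\Ht_{i-1}(\Om^S(P))\big)=-\sum_{\substack{g\om=\om\\ \dep\om\ge m}}\mu(\om,\oh).
$$
This also holds for $m>\dep\oh$, where both sides vanish. Subtract the identity for $m+1$ from the one for $m$ and apply Lemma~\ref{upper}.
\end{proof}

Now take $P=\cB_n$ and $G=\fS_n$. Let $\ch$ be the Frobenius characteristic and $h_s$ the complete homogeneous symmetric function, so that $\ch M(\al)=\prod_ih_{\al_i}$. Put
$$
\beta_n(t)=\sum_{m\ge0}(-t)^m\ch\Ht_{m-1}(\Om_n^S),\qquad
Y=\sum_{s\in S}t^{e(s)}h_s,\qquad
F=\sum_{s\in S}\frac{x^s}{s!}.
$$
Each admissible $n$ is uniquely of the form $s+jr$ with $s\in S$ and $0\le j<q$, so the next result accounts for all of them.

\begin{cor}\label{gf}
The homology and M\"obius function of $\Om_n^S$ are given as follows.
\begin{enumerate}
\item[(a)] For the integers in $S$,
$$
\sum_{s\in S}\beta_s(t)=Y\,C_q(-tY^q)
\qquad\text{and}\qquad
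\sum_{s\in S}\mu(\Om_s^S)\frac{x^s}{s!}=-F\,C_q(-F^q).
$$
\item[(b)] For $1\le j<q$,
\begin{align*}
\sum_{s\in S}\beta_{s+jr}(t)&=\sum_{s\in S}t^{e(s)+1}h_{s+jr}-t\,Y^{j+1}C_q(-tY^q)^j,\\
\sum_{s\in S}\big(\mu(\Om_{s+jr}^S)+1\big)\frac{x^{s+jr}}{(s+jr)!}&=F^{j+1}C_q(-F^q)^j.
\end{align*}
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{homP}, a type $\al$ contributes $(-1)^{\crk\al}\,t^{\dep\al}\,c_{\ell(\al)-1}\prod_ih_{\al_i}$ to $\beta_n(t)$.

(a) The types are the compositions with $qk+1$ parts, all in $S$, for $k\ge0$. By \eqref{depth}, those with a given $k$ contribute $(-t)^kC_{k,q}Y^{qk+1}$.

(b) The compositions with $qk+j+1$ parts, all in $S$, contribute $(-t)^{k+1}c_{qk+j}Y^{qk+j+1}$. The remaining types are the one-part compositions $(s+jr)$. These have depth $e(s)+1$, since the standard composition of $s+jr$ has $qe(s)+j+1$ parts.

In both parts, the M\"obius function is obtained by setting $t=1$ and $h_s=x^s/s!$. This sends $\beta_n(t)$ to $-\mu(\Om_n^S)\,x^n/n!$.
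\end{proof}

For $r=1$, the M\"obius function in (a) is \cite[Theorem 6.5 (c)]{SS}. As a nongraded example take $r=2$, $d=3$ and $n=14$, the case mentioned at the end of~\cite{SS}. The nonzero homology modules are given by
$$
\ch\Ht_0(\Om_{14}^S)=6h_2^2h_5^2,\qquad \ch\Ht_1(\Om_{14}^S)=3h_2^7-4h_2^3h_8+h_{14}.
$$

When $n\in S$ the signs can be removed. For a composition $\al$ of $n$, let $\Sigma(\al)\subseteq[n-1]$ be its set of proper partial sums. For $U\subseteq[n-1]$, let $\beta_P(U)$ be the top homology module of the rank-selected subposet of $P$ with rank set $U$. Stanley~\cite{St82} showed that
\begin{equation}\label{ranksel}
M(\al)\cong\bigoplus_{U\subseteq\Sigma(\al)}\beta_P(U).
\end{equation}
He also showed that $\beta_{\cB_n}(U)$ is the Specht module of a rim hook, with dimension the number of permutations in $\fS_n$ having descent set $U$.

For a composition $\ga$, let $E(\ga)\subseteq\Sigma(\ga)$ consist of the partial sums that are followed by a part larger than $r$. By a window of $\Sigma(\ga)$ we mean $q$ consecutive elements of this set. For $U\subseteq\Sigma(\ga)$, let $\nu(\ga,U)$ be the number of noncrossing partitions of $\Sigma(\ga)$ into blocks of size $q$ in which every block that is a window meets $U\cup E(\ga)$.

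\begin{thm}\label{pos}
Suppose $n\in S$ and $m\ge0$.
\begin{enumerate}
\item[(a)] With $\ga$ running over the compositions of $n$ into $qm+1$ parts from $S_0$,
$$
\Ht_{m-1}(\Om^S(P))\cong\bigoplus_\ga\ \bigoplus_{U\subseteq\Sigma(\ga)}\nu(\ga,U)\,\beta_P(U).
$$
\item[(b)] We have $\Ht_{m-1}(\Om_n^S)\ne0$ if and only if
$$
(qm+1)\,r\le n\le(qm+1)(qr+r-d).
$$
\end{enumerate}
\end{thm}
\begin{proof}
(a) Given a type $\al$ of depth $m$, replace each part by its standard composition to obtain $\ga$, and let $X=\Sigma(\ga)\setminus\Sigma(\al)$. This is a bijection onto the pairs $(\ga,X)$ in which $\ga$ is as in the statement and $X$ is a disjoint union of windows avoiding $E(\ga)$. These windows are determined by $X$. If there are $i$ of them, then $\crk\al=m-i$. By Theorem~\ref{homP} and \eqref{ranksel}, the coefficient of $\beta_P(U)$ coming from $\ga$ is
$$
\sum_{i\ge0}(-1)^i\,w_i\,C_{m-i,q},
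$$
where $w_i$ counts the sets of $i$ disjoint windows avoiding $U\cup E(\ga)$.

Deleting $i$ given disjoint windows shows that exactly $C_{m-i,q}$ noncrossing partitions of $\Sigma(\ga)$ into blocks of size $q$ have all of them as blocks. Overlapping windows cannot both be blocks. So the sum equals $\nu(\ga,U)$ by inclusion-exclusion.

(b) The set $S_0$ is the progression $r,r+d,\ldots,qr+r-d$, and $n\equiv(qm+1)r\pmod d$. So the inequalities say exactly that some $\ga$ exists. If one does, then $U=\Sigma(\ga)$ gives $\nu(\ga,U)=C_{m,q}>0$, and $\beta_{\cB_n}(U)\neq0$.
\end{proof}

\begin{question}
Is there a similar rule, free of signs, when $n$ is admissible but not in $S$?
\end{question}

\section{Arbitrary shellable complexes}\label{cex}

For a simplicial complex $K$, let $L(K)$ be its dual face lattice. It consists of the faces of $K$, including $\emptyset$, ordered by reverse inclusion, with a minimum $\zh$ adjoined. Bj\"orner and Wachs proved that $L(K)$ is CL-shellable whenever $K$ is pure and shellable \cite[Theorem 4.3]{BW83}. The case $r=d=1$ of Theorem~\ref{ELP} says that $L(K)$ is even EL-shellable if $K$ is the order complex of the proper part of a graded CL-shellable poset. It is natural to hope that shellability of $K$ is enough, but this is false. The first CL-shellable posets without EL-labelings were constructed by Li~\cite{Li}, whose graded example has rank $5$.

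\begin{thm}\label{noEL}
There is a pure shellable complex $K$ of dimension $2$ such that $L(K)$ has no EL-labeling. In particular, a graded lattice of rank $4$ can be CL-shellable without being EL-shellable.
\end{thm}
\begin{proof}
Let $\Gamma$ be the Hoffman--Singleton graph~\cite{HS}, which is connected and has $50$ vertices, $175$ edges and girth $5$. Take a new vertex $c$. The facets of $K$ are the triangles $cau$, for each edge $au$ of $\Gamma$, and the triangles $auv$, for each pair of distinct edges $au,av$ of $\Gamma$. Since the girth is $5$, in the second case $uv$ is not an edge of $\Gamma$ and lies in no other facet.

To shell $K$, list the triangles containing $c$ first, ordering the edges of $\Gamma$ so that every initial segment is connected. Then list the other triangles in any order. Each of the latter meets the union of its predecessors in exactly the two edges $au$ and $av$.

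Suppose that $\la$ is an EL-labeling of $L(K)$, in either convention and with labels in any poset. In an interval of length $2$, the first label of the increasing chain is strictly smaller than the first label of any other maximal chain. For if the first labels were equal, the other chain would have the larger second label and would be increasing too.

For each edge $\varepsilon$ of $\Gamma$, mark the triangle on the increasing chain of $[\zh,\varepsilon]$, and orient $\varepsilon$ toward the vertex on the increasing chain of $[\varepsilon,\emptyset]$. At most $175$ triangles are marked. Let $o(a)$ be the outdegree of the vertex $a$. Since $\binom o2\ge3o-6$ for every integer $o$, we have
$$
\sum_a\binom{o(a)}2\ge3\cdot175-6\cdot50=225>175.
$$
So there is an unmarked triangle $T=auv$ whose edges $au$ and $av$ are both oriented away from $a$. By symmetry we may assume that the increasing chain of $[T,a]$ passes through $au$.

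The chain $\zh<T<uv$ is increasing, being the only maximal chain of its interval. The chain $\zh<T<av$ is not, because $T$ is unmarked. Hence we cannot have $\la(T,uv)<\la(T,av)$, and so the increasing chain of $[T,v]$ is $T<av<v$. Since $av$ is oriented toward $v$, we have $\la(av,v)<\la(av,a)$. It follows that $T<av<a$ is increasing as well. Thus $[T,a]$ has two increasing chains, a contradiction.
\end{proof}

The complex $K$ is not an order complex, and we have not been able to decide whether the hypothesis of Theorem~\ref{ELP} can be weakened as follows.

\begin{question}
Is $\Om^S(P)$ EL-shellable whenever $P$ is graded and its order complex is shellable?
\end{question}

\end{document}
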